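\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Imc}{\operatorname{Im}}
\newcommand{\Rec}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Hs}{\mathsf H}
\newcommand{\Gs}{\mathsf G}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}

\title{\bfseries A Converse to the Charney--Stern Theorem for Baroclinic Jets with Lateral Shear}
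\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stability of a zonal wind $U(y,z)$ in the continuously stratified quasi-geostrophic equations.
Suppose that the interior potential-vorticity gradient $Q$ is positive and that the lid carries no opposing gradient.
By the theorem of Charney, Stern, and Pedlosky, instability then requires $U_z>0$ somewhere on the ground.
We ask whether this condition is sufficient when the wind has lateral shear of arbitrary size, so that the eigenvalue problem does not separate.

We prove that it is sufficient if the surface wind is constant, or if it has its maximum away from the side walls at a point where $U_z>0$.
Every large zonal wavenumber $k$ is then unstable, with growth rate at least $(\pi e^{-2}Q_*+o(1))/k$, where $Q_*$ is a value of $Q$ at the surface maximum.
The constant is sharp, and no symmetry, analyticity, or nondegeneracy is assumed.
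In a periodic domain the wind is also nonlinearly unstable.

The condition is not sufficient in general.
We exhibit unstable winds that lose all their growing modes when a strong uniform lateral shear is added, although this changes neither $Q$ nor the surface temperature gradient.
\end{abstract}

\section{Introduction}

Baroclinic instability converts the potential energy of a north--south temperature contrast into the cyclones of the middle latitudes.
Its theory began with Charney \cite{Charney} and Eady \cite{Eady}, whose model winds depend on height alone.
Observed winds are jets, which vary with the latitude $y$ as well as with the height $z$.

The basic general result for a wind $U(y,z)$ is due to Charney and Stern \cite{CS} and Pedlosky \cite{Ped64}.
It states that a growing normal mode can exist only if the northward gradient of potential vorticity takes both signs, where the temperature gradients on the ground and on the lid count as sheets of potential vorticity.
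The standard way to meet this condition is the one in Charney's model.
The interior gradient is positive, and a wind that increases with height makes the sheet on the ground negative.

Whether the condition is also sufficient in this configuration is a classical question.
For winds that depend only on height, the normal modes satisfy an ordinary differential equation, and the answer is affirmative.
Burger \cite{Burger} showed that Charney's wind is unstable at all wavelengths outside a discrete set, and Miles \cite{Miles64} studied general profiles $U(z)$.
With lateral shear, the normal modes satisfy a singular partial differential equation that is neither separable nor self-adjoint.
The answer is then less clear even physically, because lateral shear is known to reduce growth rates strongly, an effect called the barotropic governor \cite{James}.
We are not aware of a theorem that decides the question for general winds with lateral shear of order one.

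\subsection{Main results}

The flow fills a zonal channel with cross-section $\Omega=I\times(0,H)$, where $I$ is an interval or a circle.
We call $z=0$ the ground, $z=H$ the lid, and $U(\cdot,0)$ the surface wind.
The interior potential-vorticity gradient $Q$ is defined in Equation~\eqref{eq:Q}.
A normal mode is proportional to $e^{\im k(x-ct)}$ with $k>0$.
It is unstable if $\Imc c>0$, and its growth rate is $k\Imc c$.

\begin{theorem}\label{thm:headline}
Let $U$ be smooth, with $Q>0$ on $\overline\Omega$ and $U_z\ge0$ on the lid.
Let $\alpha$ be the maximum of the surface wind.
Assume that it is attained at a point where $U_z>0$, and that $U_y=0$ at every point where it is attained.
Let $\Lambda_*$ be the largest value of $U_z$ at these points, and let $Q_*$ be the smallest value of $Q$ at those of them where $U_z=\Lambda_*$.
Then for every sufficiently large $k$ there is an unstable normal mode whose phase speed satisfies
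\[
c_k=\alpha+\frac{\Lambda_*}{k}+O(k^{-10/9}),
\qquad
\liminf_{k\to\infty}k^2\Imc c_k\ge\frac{\pi}{e^2}\,Q_* .
\]
If $I$ is a circle, the wind is also nonlinearly unstable.
\end{theorem}

\begin{proof}
See Corollaries~\ref{cor:jet} and~\ref{cor:nonlinear}.
\end{proof}

The condition $U_y=0$ is a restriction only at the side walls.
The theorem makes the Charney--Stern--Pedlosky condition necessary and sufficient in two natural classes of winds with $Q>0$ (Corollary~\ref{cor:iff}).
One of them contains all such winds that vanish on the ground and have $U_z\ge0$ on the lid.
The general form of the result, Theorem~\ref{thm:main}, lets $Q$ change sign outside an arbitrarily thin range of wind speeds.
It also gives a matching upper bound for the growth rate when the level set $\{U=\alpha\}$ is nondegenerate.

The second theorem shows that the assumption on the surface maximum cannot be removed.

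\begin{theorem}\label{thm:governor}
Let $I=(0,L)$.
Let $V$ be smooth, with $V=0$ on the ground, $V_z=0$ on the lid, and $V_z(\cdot,0)$ compactly supported in $(0,L)$.
Then for all sufficiently large $s$ the wind $U=sy+V$ has no unstable normal mode at any wavenumber $k>0$.
\end{theorem}

\begin{proof}
See \S\ref{subsec:governor}.
\end{proof}

The term $sy$ changes neither $Q$ nor the boundary sheets.
If $Q>0$ and $V_z>0$ somewhere on the ground, the wind is unstable at $s=0$ by Theorem~\ref{thm:headline} and has no growing mode for large $s$.
Hence no criterion that involves only the potential-vorticity gradients can decide stability.
A uniform lateral shear can suppress the instability completely, whereas a concave jet centered in the baroclinic zone cannot, however strong it is (Example~\ref{ex:jet}).

\subsection{Methods and relation to prior work}

The plan of the proof of Theorem~\ref{thm:headline} comes from the work of Li \cite{Li} on wind-generated water waves, which extends to compressible air the rigorous theory of B\"uhler, Shatah, Walsh, and Zeng \cite{BSWZ} for the mechanism of Miles \cite{Miles57}.
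There a neutral interface wave is weakly coupled to a shear flow, and its real phase speed is approached from the upper half-plane.
A residue at the critical level, where $U=c$, determines the growth rate.
It is the product of the gradient of a materially conserved vorticity and the squared amplitude of the wave at that level, so the decisive step is to show that this amplitude does not vanish.
In our problem, the edge waves carried by the surface temperature gradient replace the water wave, $1/k$ replaces the density ratio, and $Q$ replaces the gradient of specific vorticity.

Two tools of \cite{Li} are not available here.
The first is Rouch\'e's theorem near one simple root, since the edge waves can lie closer to one another than the size of the coupling.
We instead add absorption, select the invariant subspace of negative pseudomomentum, and follow a whole cluster of edge waves by means of an inequality of Kahan \cite{Kahan}.
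The second is the local solution of an ordinary differential equation at the critical level.
We instead use the sign of the pseudomomentum to bound the displacement in $L^2$.
This bound turns the residue formula into a lower bound for $\Imc c$, and it needs no regularity of the critical surface away from the jet axis.

The physical mechanism is due to Bretherton \cite{Bretherton}, who explained the short-wave instability through the potential-vorticity flux at a critical layer.
The constant $\pi e^{-2}$ is the one known from the short-wave limit of Charney's model \cite{Miles64,Branscome}.
The closest earlier work on the non-separable problem is that of McIntyre \cite{McIntyre}, who treated small departures from Eady's wind by a perturbation series.
Asymptotic theories for special regimes are given in \cite{Killworth,IL}, and \cite{YHHM} is a recent discussion of why the necessary condition alone does not imply growth.
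Rigorous sufficient conditions are known for barotropic winds $U(y)$ \cite{Lin,LYZ}.

Invariant nonpositive subspaces go back to Pontryagin, Krein, and Langer, see \cite{AI}.
The monotone Fourier weight in the proof of Theorem~\ref{thm:governor} is a device from the theory of inviscid damping \cite{Zillinger}.
The passage to nonlinear instability follows Grenier \cite{Grenier}.

\subsection{Modeling assumptions and scope}

The fluid is inviscid and adiabatic, and the ground and the lid are flat.
The density and the stable stratification are arbitrary smooth functions of height.
The growing modes that we construct are short waves, and we make no claim about the fastest-growing wavelength.
We do not classify the winds that satisfy neither Hypothesis~\ref{hyp} below nor the assumptions of Theorem~\ref{thm:governor}.
Nonlinear instability is proved only without side walls.

\subsection{Outline}

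Section~\ref{sec:model} introduces the equations and the hypotheses.
Section~\ref{sec:edge} separates the edge waves from the rest of the flow and estimates the coupling.
Section~\ref{sec:absorption} carries out the limiting absorption argument and derives the residue formula.
Section~\ref{sec:instability} proves the instability theorem, and Section~\ref{sec:examples} treats jets and uniform shear.
Appendix~\ref{app} contains the nonlinear argument.

\section{The quasi-geostrophic system and its zonal states}\label{sec:model}

In this section, we write the equations, recall the necessary condition, and state the hypotheses of the general theorem.

\subsection{Geometry and variables}

Let $I=(0,L)$ or $I=\R/L\Z$, and let $\Sigma=\overline I\times\{0,H\}$ be the union of the ground and the lid.
We write $n=\min\{z,H-z\}$, so that $\partial_n$ is the inward derivative on $\Sigma$.
The point at distance $n$ from $p\in\Sigma$ on the vertical line through $p$ is denoted by $(p,n)$.

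If $Z$ is the physical height, $\rho_s(Z)$ the density, $N_b(Z)>0$ the buoyancy frequency, and $f>0$ the Coriolis parameter, we use the stretched height $\dd z=(N_b/f)\dd Z$ and the weight $\rho=\rho_sf/N_b$.
Thus $\rho(z)$ is a smooth positive function on $[0,H]$.
For $U\in C^\infty(\overline\Omega)$ and $\beta\in\R$, set
\begin{equation}\label{eq:Q}
\Lc=\partial_y^2+\rho^{-1}\partial_z(\rho\,\partial_z),
\qquad
Q=\beta-\Lc U,
\qquad
\Lambda=\partial_nU\quad\text{on }\Sigma .
\end{equation}

\subsection{Equations of motion and normal modes}

A perturbation of the wind $U$ with stream function $\psi$ has potential vorticity $q=\psi_{xx}+\Lc\psi$ and boundary temperature proportional to $\theta=\partial_n\psi$.
With $\{\psi,q\}=\psi_xq_y-\psi_yq_x$, it satisfies \cite{Ped87}
\begin{equation}\label{eq:QG}
q_t+Uq_x+Q\psi_x=-\{\psi,q\}\ \text{ in the interior},
\qquad
\theta_t+U\theta_x-\Lambda\psi_x=-\{\psi,\theta\}\ \text{ on }\Sigma .
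\end{equation}
A normal mode $\psi(y,z)e^{\im k(x-ct)}$ of the linearized equations vanishes on the side walls and satisfies
\[
(U-c)(\Lc-k^2)\psi+Q\psi=0\ \text{ in }\Omega,
\qquad
(U-c)\partial_n\psi=\Lambda\psi\ \text{ on }\Sigma .
\]
Let $\mathcal V$ be the space of functions in $H^1(\Omega)$ that vanish on the side walls, if there are any.
Define a form on $\mathcal V$ and a signed measure on $\overline\Omega$ by
\[
a(\psi,\varphi)=\int_\Omega\rho\,\bigl(\nabla\psi\cdot\nabla\bar\varphi+k^2\psi\bar\varphi\bigr),
\qquad
\mu=\rho Q\dd y\dd z\big|_\Omega-\rho\Lambda\dd y\big|_\Sigma ,
\]
and write $a(\psi)=a(\psi,\psi)$.
An \emph{unstable normal mode} is a nonzero $\psi\in\mathcal V$, together with a phase speed with $\Imc c>0$, such that
\begin{equation}\label{eq:mode}
a(\psi,\varphi)=\int\frac{\psi\bar\varphi}{U-c}\dd\mu
\qquad\text{for all }\varphi\in\mathcal V .
\end{equation}
Taking $\varphi=\psi$ and then imaginary parts gives
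\begin{equation}\label{eq:CSP}
\int\frac{|\psi|^2}{|U-c|^2}\dd\mu=0 .
\end{equation}
If $\mu$ has one sign, then $\psi=0$ almost everywhere for $|\mu|$, and Equation~\eqref{eq:mode} gives $\psi=0$.
This is the Charney--Stern--Pedlosky theorem.

\subsection{Hypotheses}

\begin{hypothesis}\label{hyp}
There are $\alpha\in\R$ and $\delta>0$ with the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} In the layer $\{\alpha<U<\alpha+\delta\}$, we have $Q\ge0$ at points of $\Omega$ and $\Lambda\le0$ at points of $\Sigma$.
\item\label{H2} The set $\Gamma=\{p\in\Sigma:U(p)=\alpha,\ \Lambda(p)>0\}$ is not empty.
With
\[
\Lambda_*=\max_\Gamma\Lambda,\qquad
\Gamma_*=\{p\in\Gamma:\Lambda(p)=\Lambda_*\},\qquad
Q_*=\min_{\Gamma_*}Q,
\]
we have $Q_*>0$.
\item\label{H3} $U_y=0$ at some point of $\Gamma_*$.
\end{enumerate}
\end{hypothesis}

\begin{remark}
By \ref{H1}, every point of $\Gamma$ is a local maximum of $U$ along $\Sigma$.
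Hence \ref{H3} is automatic unless $\Gamma_*$ lies on the side walls.
The substitution $(U,\beta,c,\psi)\mapsto(-U,-\beta,-\bar c,\bar\psi)$ reverses the sign of $\mu$ and gives a mirror version of each result.
\end{remark}

In Sections~\ref{sec:edge}--\ref{sec:instability}, $k$ is large, $C$ denotes constants independent of $k$, and $o(1)$ refers to $k\to\infty$.

\section{The displacement formulation and the edge waves}\label{sec:edge}

In this section, we write the normal-mode problem as an eigenvalue problem for a block operator.
We then show that its off-diagonal block is small and that one diagonal block has many eigenvalues near $\alpha+\Lambda_*/k$.

\subsection{The block operator}

The one-dimensional bound $\sup|h|^2\le CK^{-1}\int_0^H(|h'|^2+K^2|h|^2)$, valid for $K$ bounded away from zero, gives
\begin{equation}\label{eq:trace}
\|\psi\|_{L^2(\Omega)}^2\le Ck^{-2}a(\psi),
\qquad
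\int_I\sup_z|\psi|^2\dd y\le Ck^{-1}a(\psi).
\end{equation}
For a measure $\sigma$ that acts continuously on $\mathcal V$, let $G[\sigma]\in\mathcal V$ be the solution of $a(G[\sigma],\varphi)=\int\bar\varphi\dd\sigma$ for all $\varphi\in\mathcal V$.
Let $\mu^\Omega$ and $\mu^\Sigma$ be the interior and boundary parts of $\mu$.
For $\xi\in\Hs:=L^2(|\mu|)$, Equation~\eqref{eq:trace} implies
\begin{equation}\label{eq:source}
a\bigl(G[\xi\mu^\Omega]\bigr)\le Ck^{-2}\|\xi\|^2,
\qquad
a\bigl(G[\xi\mu^\Sigma]\bigr)\le Ck^{-1}\|\xi\|^2 .
\end{equation}

Write $\mu=\mu_+-\mu_-$ and $\Hs=\Hs_+\oplus\Hs_-$ with $\Hs_\pm=L^2(\mu_\pm)$, and let $J=\pm1$ on $\Hs_\pm$.
The operator $\Gs\xi=G[\xi|\mu|]$ is self-adjoint and compact on $\Hs$.
Set
\begin{equation}\label{eq:T}
T=U-\Gs J=\begin{pmatrix}A&B\\-B^*&D\end{pmatrix},
\qquad
A=U-\Gs_{++},\quad B=\Gs_{+-},\quad D=U+\Gs_{--}.
\end{equation}
The equation $T\xi=c\xi$ reads
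\begin{equation}\label{eq:eig}
(U-c)\xi=\psi\quad|\mu|\text{-almost everywhere},
\qquad
\psi=G[\xi\mu].
\end{equation}
If $\xi\ne0$ and $\Imc c>0$, then $\psi$ is an unstable normal mode.
The function $\xi$ is the northward displacement, and $\int|\xi|^2\dd\mu$ is the pseudomomentum up to a constant factor.

\subsection{The size of the coupling}

Let $\kappa=(k^2-\partial_y^2)^{1/2}$ on $L^2(I)$, with Dirichlet conditions if $I=(0,L)$, and let it act on each component of $\Sigma$.
Fix $\chi\in C_c^\infty([0,H/2))$ with $\chi=1$ near $0$.
For $g\in L^2(\Sigma)$, let $Pg=G[\rho g\dd y|_\Sigma]$.

\begin{lemma}\label{lem:green}
Let $k\ge1$, or let $I=(0,L)$ and $k>0$. Then
\[
(Pg)(p,n)=\chi(n)\bigl(\kappa^{-1}e^{-\kappa n}g\bigr)(p)+(Eg)(p,n),
\qquad
a(Eg)\le C\|\kappa^{-3/2}g\|^2 .
\]
In particular, $Pg=\kappa^{-1}g+Rg$ on $\Sigma$, where $Rg$ is the trace of $Eg$.
The maps $P:L^2(\Sigma)\to L^2(\Omega)$ and $R:L^2(\Sigma)\to L^2(\Sigma)$ act separately on each eigenfunction of $\kappa$ in $y$.
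If its eigenvalue is $K$, they have rank at most two there, and norms at most $CK^{-3/2}$ and $CK^{-2}$, respectively.
\end{lemma}

\begin{proof}
After expansion in the eigenfunctions of $\kappa$, it suffices to consider a unit source on the ground and the form $a_K(h,\varphi)=\int_0^H\rho(h'\bar\varphi'+K^2h\bar\varphi)\dd z$.
For $h=K^{-1}\chi(z)e^{-Kz}$, integration by parts gives
\[
a_K(h,\varphi)=\rho(0)\bar\varphi(0)+\int_0^H h_1\bar\varphi\dd z,
\qquad |h_1|\le Ce^{-Kz}.
\]
The exact solution therefore differs from $h$ by a function of energy at most $CK^{-2}\|h_1\|_{L^2}^2\le CK^{-3}$.
This difference is $O(K^{-2})$ at the endpoints and $O(K^{-5/2})$ in $L^2$, while $\|h\|_{L^2}\le CK^{-3/2}$.
\end{proof}

\begin{lemma}\label{lem:HS}
The Hilbert--Schmidt norm of $B$ satisfies $\|B\|_{\HS}\le Ck^{-1}$.
The block of $B$ from $L^2(\mu_-^\Sigma)$ to $L^2(\mu_+^\Sigma)$ has Hilbert--Schmidt norm at most $Ck^{-3/2}$.
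\end{lemma}

\begin{proof}
The densities of $\mu_\pm$ are bounded.
By separation of variables and the min-max principle, the squared norm of the interior block is at most $C\sum_{j,l\ge0}(k^2+j^2+l^2)^{-2}\le Ck^{-2}$.
By Lemma~\ref{lem:green} and the symmetry of $\Gs$, each of the two mixed blocks contributes at most $C\sum_j(k^2+j^2)^{-3/2}\le Ck^{-2}$.

In the boundary block, $R$ contributes at most $C\sum_j(k^2+j^2)^{-2}\le Ck^{-3}$.
It remains to consider $\kappa^{-1}$ on one component of $\Sigma$.
We have $\kappa^{-1}=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-k^2t}e^{t\partial_y^2}\dd t$.
Hence its kernel $F(y,y')$ lies between $0$ and $\pi^{-1}K_0(k|y-y'|)$ on an interval, where $K_0$ is the modified Bessel function, and it is the periodization of this function on a circle.
Since $\Lambda$ is Lipschitz, its positive and negative parts satisfy $\Lambda_+(y)\Lambda_-(y')\le C\operatorname{dist}(y,y')^2$.
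The contribution is thus at most $C\iint\operatorname{dist}(y,y')^2F^2\dd y\dd y'\le Ck^{-3}$.
\end{proof}

\subsection{A cluster of edge waves}

\begin{lemma}\label{lem:cluster}
Assume Hypothesis~\ref{hyp}, and set $\lambda=\alpha+\Lambda_*/k$ and $N=\lceil k^{2/9}\rceil$.
Then $D$ has no essential spectrum in $(\alpha,\alpha+\delta)$, and it has at least $N$ eigenvalues, counted with multiplicity, within distance $Ck^{-10/9}$ of $\lambda$.
\end{lemma}

\begin{proof}
By \ref{H1}, $\mu_-$ vanishes on $\{\alpha<U<\alpha+\delta\}$.
Since $\Gs$ is compact, the first claim follows from Weyl's theorem.

Let $p_0$ be the point in \ref{H3}, and take a segment of $\Sigma$ of length $\ell=k^{-2/3}$ with endpoint $p_0$.
On this segment, $U=\alpha+O(\ell^2)$ and $\Lambda=\Lambda_*+O(\ell)$.
Let $g$ be a combination of the first $N$ Dirichlet eigenfunctions of the segment, extended by zero, and let $\xi=g/\Lambda\in\Hs_-$.
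Then $\Gs_{--}\xi$ is the restriction of $Pg$, and
\[
\|(\kappa^{-1}-k^{-1})g\|\le k^{-2}\|g'\|\le\pi k^{-2}N\ell^{-1}\|g\| .
\]
Since $g=\Lambda\xi$, Lemma~\ref{lem:green} gives
\[
\|(D-\lambda)\xi\|\le C\bigl(\ell^2+\ell k^{-1}+k^{-2}N\ell^{-1}+k^{-3/2}\bigr)\|\xi\|\le Ck^{-10/9}\|\xi\| .
\]
These $\xi$ form an $N$-dimensional space, so the spectral theorem gives the second claim.
\end{proof}

\section{Limiting absorption and the residue formula}\label{sec:absorption}

In this section, we show that at least one edge wave survives the coupling as an eigenvector of $T$ with nonpositive pseudomomentum.
We then determine its vertical structure and compute the flux at its critical layer.

\subsection{Persistence of an edge wave}

We use the following inequality of Kahan \cite{Kahan}.
If $D$ is a Hermitian matrix and $M$ is any matrix of the same size, then the eigenvalues $\lambda_j$ of $D$ and $z_j$ of $D+M$ can be ordered so that
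\begin{equation}\label{eq:kahan}
\sum_j|\lambda_j-z_j|^2\le2\|M\|_{\HS}^2 .
\end{equation}
For completeness we recall the proof.
Choose an orthonormal basis in which $D+M=\Delta+S$, with $\Delta$ diagonal and $S$ strictly upper triangular.
With $\Rec$ and $\Imc$ denoting Hermitian parts, we have $D-\Rec\Delta=\Rec S-\Rec M$ and
\[
\|\Rec S\|_{\HS}^2=\|\Imc S\|_{\HS}^2=\|\Imc M\|_{\HS}^2-\|\Imc\Delta\|_{\HS}^2 .
\]
The Hoffman--Wielandt inequality for the Hermitian matrices $D$ and $\Rec\Delta$ gives $\sum_j(\lambda_j-\Rec z_j)^2\le2\|\Rec S\|_{\HS}^2+2\|\Rec M\|_{\HS}^2$.
Adding $\|\Imc\Delta\|_{\HS}^2$ yields Equation~\eqref{eq:kahan}.

\begin{lemma}\label{lem:absorption}
Let $T$ have the block form in Equation~\eqref{eq:T} on separable Hilbert spaces, with $A$ and $D$ bounded and self-adjoint.
Let $\lambda\in\R$, $r>0$, and $N\ge1$ satisfy $2\|B\|_{\HS}^2\le Nr^2$.
Assume that $D$ has no essential spectrum in $[\lambda-3r,\lambda+3r]$ and has at least $N$ eigenvalues in $[\lambda-r,\lambda+r]$.
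Then there are $c$ and $\xi=(\xi_+,\xi_-)$ with
\[
T\xi=c\xi,\qquad \Imc c\ge0,\qquad|c-\lambda|\le2r,\qquad\|\xi_+\|\le\|\xi_-\|=1 .
\]
\end{lemma}

\begin{proof}
Let $\Hs_0$ be the finite-dimensional spectral subspace of $D$ for $[\lambda-3r,\lambda+3r]$.
Choose finite-rank orthogonal projections $\Pi_m^\pm$ on $\Hs_\pm$ that converge strongly to the identity.
We take $\Pi_m^-$ to contain $\Hs_0$ in its range and to commute with the spectral projections of $D$ for $(-\infty,\lambda-3r)$ and $(\lambda+3r,\infty)$.
Let $T_m$, $B_m$, and $D_m$ be the compressions.
Then $D_m=D$ on $\Hs_0$, and on the orthogonal complement of $\Hs_0$ the matrix $D_m$ has no eigenvalue in $(\lambda-3r,\lambda+3r)$.

We add absorption by setting $\widetilde T_m=T_m-\im J/m$.
Since $JT_m$ is Hermitian, every solution of $\im\dot\xi=\widetilde T_m\xi$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}\langle J\xi,\xi\rangle=-\frac2m\|\xi\|^2 .
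\]
Thus $\widetilde T_m$ has no real eigenvalue.
On its spectral subspace for the upper half-plane, solutions decay as $t\to-\infty$, so $\langle J\xi,\xi\rangle$ is negative definite there.
In the same way, this form is positive definite on the spectral subspace for the lower half-plane.
Counting dimensions, we find that the first subspace is a graph $\{(X\xi_-,\xi_-)\}$ over the range of $\Pi_m^-$, with $\|X\|\le1$.
On this graph, $\widetilde T_m$ is similar to $D_m-B_m^*X+\im/m$.

We have $\|B_m^*X\|_{\HS}\le\|B\|_{\HS}$.
By Equation~\eqref{eq:kahan}, one of the $N$ eigenvalues of $D_m$ in $[\lambda-r,\lambda+r]$ is within distance $r$ of an eigenvalue $z_m$ of $D_m-B_m^*X$.
Hence $\widetilde T_m$ has the eigenvalue $z_m+\im/m$ in the upper half-plane, with $|z_m-\lambda|\le2r$ and with an eigenvector satisfying $\|\xi_+^m\|\le\|\xi_-^m\|=1$.

Along a subsequence, $z_m\to c$ and $\xi^m\rightharpoonup\xi$ weakly.
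Testing the eigenvalue equation with the projection of a fixed vector gives $T\xi=c\xi$.
Its second row is $(D_m-z_m)\xi_-^m=\Pi_m^-B^*\xi_+^m$.
The right side converges strongly to $B^*\xi_+=(D-c)\xi_-$, because $B$ is compact.
Therefore $(D_m-z_m)(\xi_-^m-\Pi_m^-\xi_-)\to0$.
The operator $D_m-z_m$ is bounded below by $r$ on the orthogonal complement of $\Hs_0$, and weak convergence in $\Hs_0$ is strong.
Hence $\xi_-^m\to\xi_-$ strongly, and $\|\xi_+\|\le\|\xi_-\|=1$.
\end{proof}

Assume Hypothesis~\ref{hyp} for the rest of this section.
By Lemmas~\ref{lem:HS} and~\ref{lem:cluster}, Lemma~\ref{lem:absorption} applies with $N=\lceil k^{2/9}\rceil$ and $r=Ck^{-10/9}$.
For each large $k$ we obtain a solution $(c,\xi,\psi)$ of Equation~\eqref{eq:eig} with
\begin{equation}\label{eq:cand}
c=\alpha+\frac{\Lambda_*}k+O(k^{-10/9}),
\qquad\Imc c\ge0,
\qquad\int|\xi|^2\dd\mu_+\le\int|\xi|^2\dd\mu_-=1 .
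\end{equation}
It remains to show that $c$ is not real.

\subsection{Nonvanishing of the wave at the critical layer}

Let $\nu=\mu_-^\Sigma=\rho\Lambda_+\dd y$ be the negative sheet, and let $g=\Lambda_+\xi\in L^2(\Sigma)$.
The next proposition shows that $\psi$ is close to $-k^{-1}ge^{-kn}$.
The critical level is at $n\approx1/k$, where this profile has lost only a factor $e$.

\begin{proposition}\label{prop:profile}
We have $\Imc c=O(k^{-3/2})$.
There are $\epsilon_k\to0$ such that the sets
\[
Y_k=\bigl\{p\in\Sigma:\ U(p)\le\alpha,\ \ |\Lambda(p)-\Lambda_*|+k(\alpha-U(p))\le\epsilon_k\bigr\}
\]
satisfy
\begin{equation}\label{eq:profile}
\int_{Y_k}|\xi|^2\dd\nu\to1,
\qquad
\int_{Y_k}\sup_{0\le n\le2/k}\bigl|k\psi(p,n)+g(p)e^{-kn}\bigr|^2\dd y\to0 .
\end{equation}
Moreover, $Y_k$ lies within distance $o(1)$ of $\Gamma_*$.
\end{proposition}

\begin{proof}
By Equations~\eqref{eq:trace} and \eqref{eq:source}, $\|\psi\|_{L^2(\Omega)}^2\le Ck^{-3}$ and $\|\psi\|_{L^2(\Sigma)}^2\le Ck^{-2}$.
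By \ref{H1}, $|U-c|\ge\Lambda_*/(2k)$ almost everywhere for $\mu_-$.
Since $\xi=\psi/(U-c)$ there,
\begin{equation}\label{eq:outside}
\int_\Omega|\xi|^2\dd\mu_-\le Ck^{-1},
\qquad
\int_{\{U\ge\alpha+\delta\}}|\xi|^2\dd\nu\le Ck^{-2}.
\end{equation}
Thus the set $\Sigma_0=\{p\in\Sigma:\Lambda>0,\ U\le\alpha\}$ satisfies $\int_{\Sigma_0}|\xi|^2\dd\nu\to1$.

Decompose
\[
\psi=-Pg+\psi_1+\psi_2,
\qquad\psi_1=G[\xi\mu^\Omega],
\qquad\psi_2=G[\xi\mu_+^\Sigma].
\]
In $L^2(\nu)$, the function $\psi_1$ is $O(k^{-3/2})$ by Equations~\eqref{eq:trace} and \eqref{eq:source}, and $\psi_2$ is $O(k^{-3/2})$ by Lemma~\ref{lem:HS}.
Lemma~\ref{lem:green} then gives $(c-U)\xi=\kappa^{-1}g+O(k^{-3/2})$ in $L^2(\nu)$.
With $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\Sigma,\rho\dd y)$, it follows that
\[
\int(c-U)|\xi|^2\dd\nu=\langle\kappa^{-1}g,g\rangle+O(k^{-3/2}).
\]
The imaginary part gives $\Imc c=O(k^{-3/2})$.
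We multiply the real part by $k$ and use $\langle g,g\rangle=\int\Lambda|\xi|^2\dd\nu$, together with Equations~\eqref{eq:cand} and \eqref{eq:outside}, to obtain
\begin{equation}\label{eq:top}
\int_{\Sigma_0}\bigl(\Lambda_*-\Lambda+k(\alpha-U)\bigr)|\xi|^2\dd\nu
+\bigl\langle(1-k\kappa^{-1})g,g\bigr\rangle=o(1).
\end{equation}
The second term is nonnegative, because $\kappa\ge k$.

By compactness and the definition of $\Lambda_*$, for every $\epsilon>0$ there is $C_\epsilon$ such that $(\Lambda-\Lambda_*)_+\le\epsilon+C_\epsilon(\alpha-U)$ on $\Sigma_0$.
For $k\ge4C_\epsilon$, the weight in the first term of Equation~\eqref{eq:top} is therefore at least $|\Lambda-\Lambda_*|+\frac k2(\alpha-U)-2\epsilon$.
Since $\epsilon$ is arbitrary,
\begin{equation}\label{eq:conc}
\int_{\Sigma_0}\bigl(|\Lambda-\Lambda_*|+k(\alpha-U)\bigr)|\xi|^2\dd\nu\to0,
\qquad
\bigl\langle(1-k\kappa^{-1})g,g\bigr\rangle\to0 .
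\end{equation}
Chebyshev's inequality now provides $\epsilon_k$ and the first limit in Equation~\eqref{eq:profile}.
Every limit point of a sequence $p_k\in Y_k$ belongs to $\Gamma_*$, which proves the last claim.

For the second limit, we estimate the three parts of $\psi$.
For $v\ge1$, let $F_v(t)=v^{-1}e^{-vt}-e^{-t}$.
This function is bounded in $H^1(0,\infty)$ and depends smoothly on $v$, with $F_1=0$, so $\|F_v\|_{H^1}^2\le C(1-v^{-1})$.
Using the embedding of $H^1$ in $L^\infty$ in the variable $t=kn$, and then Parseval's identity in $y$, we find
\[
\int_\Sigma\sup_{n\ge0}\bigl|\bigl(k\kappa^{-1}e^{-\kappa n}-e^{-kn}\bigr)g\bigr|^2\dd y
\le C\bigl\langle(1-k\kappa^{-1})g,g\bigr\rangle\to0 .
\]
By Equation~\eqref{eq:trace}, a remainder $\varphi$ contributes at most $Ck\,a(\varphi)$ to the integral in Equation~\eqref{eq:profile}.
We have $a(Eg)\le Ck^{-3}$ and $a(\psi_1)\le Ck^{-2}$.
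For $\psi_2$, choose a smooth real function $\vartheta$ that equals $1$ near $\Gamma_*$ and vanishes on $\{p\in\Sigma:\Lambda\le0\}$.
Then $a(\psi_2,\vartheta^2\psi_2)=0$, so
\[
a(\vartheta\psi_2)=\int_\Omega\rho|\nabla\vartheta|^2|\psi_2|^2\le Ck^{-3}.
\]
All three remainders contribute $o(1)$.
\end{proof}

\subsection{The residue formula}

Let $\mathcal P_\tau(t)=\tau/(t^2+\tau^2)$, and define the critical layer by
\[
W_k=\bigl\{(p,n):\ p\in Y_k,\ \ 0\le n\le2/k,\ \ |U(p,n)-\Rec c|\le k^{-5/4}\bigr\}.
\]

\begin{proposition}\label{prop:residue}
We have $Q>0$ on $W_k$.
If $0<\tau=O(k^{-3/2})$, then
\begin{equation}\label{eq:residue}
k^2\int_{W_k}\mathcal P_\tau(U-\Rec c)\,|\psi|^2\dd\mu
=\frac{\pi}{e^2}\int_{Y_k}Q\,|\xi|^2\dd\nu+o(1).
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from \ref{H2}, since $W_k$ approaches $\Gamma_*$.
Uniformly for $p\in Y_k$ and $0\le n\le2/k$,
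\[
k\bigl(U(p,n)-\Rec c\bigr)=\Lambda_*(kn-1)+o(1),
\qquad
\partial_nU(p,n)=\Lambda_*+o(1).
\]
Hence the section of $W_k$ over $p$ is an interval on which $kn=1+o(1)$, and on it $U-\Rec c$ increases from $-k^{-5/4}$ to $k^{-5/4}$.
Since $\tau k^{5/4}\to0$, the integral of $\mathcal P_\tau(U-\Rec c)$ over this interval is $\pi/\Lambda_*+o(1)$.
By Equation~\eqref{eq:profile}, the left side of Equation~\eqref{eq:residue} equals
\[
\frac{\pi}{\Lambda_*e^2}\int_{Y_k}\rho\,Q\,|g|^2\dd y+o(1).
\]
Finally, $\rho|g|^2\dd y=\Lambda|\xi|^2\dd\nu$, and $\Lambda=\Lambda_*+o(1)$ on $Y_k$.
\end{proof}

\section{The baroclinic instability of jets}\label{sec:instability}

In this section, we combine the residue formula with the sign of the pseudomomentum and draw the consequences.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}.
For every sufficiently large $k$ there is an unstable normal mode, with phase speed $c_k$, such that the following hold.
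\begin{enumerate}[label=\textup{(\roman*)}]
\item $c_k=\alpha+\Lambda_*/k+O(k^{-10/9})$ and $\liminf_{k\to\infty}k^2\Imc c_k\ge\pi e^{-2}Q_*$.
\item Suppose in addition that $U_z\ne0$ on $\{U=\alpha\}$ and $\Lambda>0$ on $\Sigma\cap\{U=\alpha\}$.
Then $\limsup_{k\to\infty}k^2\Imc c_k\le\pi e^{-2}\max_{\Gamma_*}Q$.
In particular, if $\Gamma_*=\{p_*\}$, the growth rate is
\[
k\Imc c_k=\frac{\pi\,Q(p_*)}{e^2\,k}\,\bigl(1+o(1)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $(c,\xi,\psi)$ from Equation~\eqref{eq:cand}, and set $\tau=\max\{\Imc c,k^{-3}\}$.
Then $\tau=O(k^{-3/2})$ by Proposition~\ref{prop:profile}.
Equation~\eqref{eq:eig} gives $|\psi|^2\le\bigl((U-\Rec c)^2+\tau^2\bigr)|\xi|^2$.
Therefore, by Proposition~\ref{prop:residue},
\[
\tau\ge\tau\int|\xi|^2\dd\mu_+
\ge\int_{W_k}\mathcal P_\tau(U-\Rec c)|\psi|^2\dd\mu
\ge\frac{\pi e^{-2}Q_*-o(1)}{k^2}.
\]
For large $k$ this exceeds $k^{-3}$, so $\tau=\Imc c>0$.
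Thus $\psi$ is an unstable normal mode, and (i) holds with $c_k=c$.

Under the assumptions of (ii), $|U-c|$ is bounded below on the compact set $\{p\in\Sigma:\Lambda\le0\}$.
Hence $\int_\Sigma|\xi|^2\dd\mu_+\le Ck^{-2}$, and $a(\psi_2)\le Ck^{-3}$ by Equation~\eqref{eq:source}.
The cutoff $\vartheta$ is no longer needed, and the proof of Proposition~\ref{prop:profile} gives
\[
\int_I\sup_z\bigl|k\psi+\chi(n)e^{-kn}g\bigr|^2\dd y\to0 .
\]
By Equation~\eqref{eq:CSP}, $\int|\xi|^2\dd\mu_+=1$, so that
\begin{equation}\label{eq:balance}
k^2\tau\,\bigl(1-O(k^{-2})\bigr)=\int_\Omega\mathcal P_\tau(U-\Rec c)\,|k\psi|^2\dd\mu_+ .
\end{equation}
Since $U_z\ne0$ near $\{U=\alpha\}$, each vertical line meets a fixed neighborhood of this set in a bounded number of intervals, on each of which $|U_z|$ is bounded below.
Thus $\int_0^H\mathcal P_\tau(U-\Rec c)\dd z\le C$ uniformly in $y$.
We may therefore replace $k\psi$ by $-\chi(n)e^{-kn}g$ in Equation~\eqref{eq:balance}, with an error $o(1)$.

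The points $p\notin Y_k$ then contribute $o(1)$, because $\int_{\Sigma\setminus Y_k}|g|^2\dd y\to0$.
Choose $n_0>0$ such that $\partial_nU\ge\Lambda_*/2$ for $n\le n_0$ and $p$ near $\Gamma_*$.
For $p\in Y_k$, the part of $\{n\le n_0\}$ outside $W_k$ contributes $O(\tau k^{5/4})=o(1)$, and $\{n>n_0\}$ contributes an exponentially small amount.
What remains is, up to $o(1)$, the left side of Equation~\eqref{eq:residue}.
Hence $k^2\tau=\pi e^{-2}\int_{Y_k}Q|\xi|^2\dd\nu+o(1)$, which proves (ii).
\end{proof}

\begin{corollary}\label{cor:jet}
Under the assumptions of Theorem~\ref{thm:headline}, Hypothesis~\ref{hyp} holds, and so does the conclusion of Theorem~\ref{thm:main}\textup{(i)}.
\end{corollary}

\begin{proof}
The set $\{U>\alpha\}$ does not meet the ground, $\Lambda=-U_z\le0$ on the lid, and $Q>0$.
This gives \ref{H1}.
The set $\Gamma$ consists of the maximum points of the surface wind at which $U_z>0$, so \ref{H2} and \ref{H3} hold by assumption.
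\end{proof}

\begin{corollary}\label{cor:iff}
Let $Q>0$ on $\overline\Omega$ and $U_z\ge0$ on the lid.
Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The surface wind is constant.
\item $U_z$ has no zero on the ground, and the surface wind does not attain its maximum on a side wall.
\end{enumerate}
Then an unstable normal mode exists if and only if $\mu$ takes both signs, that is, if and only if $U_z>0$ somewhere on the ground.
\end{corollary}

\begin{proof}
Necessity follows from Equation~\eqref{eq:CSP}.
If $U_z>0$ somewhere on the ground, then Corollary~\ref{cor:jet} applies in both cases.
\end{proof}

For the nonlinear statement, let $I$ be a circle, and let $x$ range over a circle of any length.
Let $X^j$ be the space of pairs $w=(q,\theta)$, with $q$ of class $H^j$ in the three-dimensional domain and $\theta$ of class $H^j$ on its boundary, whose horizontal means vanish at every height.

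\begin{corollary}\label{cor:nonlinear}
Assume Hypothesis~\ref{hyp}, let $I$ be a circle, and let $j\ge3$ be an integer.
There are $b_0>0$ and $C$ such that, for every small $\varepsilon>0$, Equation~\eqref{eq:QG} has a smooth solution on an interval $[0,t_\varepsilon]$ with
\[
\|w(0)\|_{X^j}\le\varepsilon,
\qquad t_\varepsilon\le C\log(1/\varepsilon),
\qquad\|\psi_x(t_\varepsilon)\|_{L^2}\ge b_0 .
\]
\end{corollary}

The proof is in Appendix~\ref{app}.
Since $\psi_x$ is the northward velocity, the solution reaches a fixed distance from every zonal flow in the kinetic-energy norm.

\section{Concave jets and uniform lateral shear}\label{sec:examples}

In this section, we add two kinds of depth-independent wind to the same baroclinic flow and find opposite outcomes.

\subsection{A jet does not suppress the instability}

\begin{example}\label{ex:jet}
Let $I=(0,L)$, let $0\le\Lambda_0\in C_c^\infty(0,L)$ with $\Lambda_0(y_0)>0$, and set
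\[
V(y,z)=\frac{2H}{\pi}\,\Lambda_0(y)\sin\frac{\pi z}{2H},
\qquad \beta>\max_{\overline\Omega}\Lc V .
\]
For every $s\ge0$, the wind $U=V-s(y-y_0)^2$ has $Q=\beta-\Lc V+2s>0$ and satisfies the assumptions of Theorem~\ref{thm:headline}.
It is therefore unstable for every $s\ge0$.
The function $V$ also satisfies the assumptions of Theorem~\ref{thm:governor}, so the wind $V+sy$ has no unstable mode for large $s$, although its measure $\mu$ takes both signs.
\end{example}

\subsection{Failure of the converse under strong uniform shear}\label{subsec:governor}

We now prove Theorem~\ref{thm:governor}.
Here $C$ is independent of $s$, $k$, and $c$, and inner products are those of $L^2(\dd y)$.
We write $\Lambda=V_z(\cdot,0)$ and extend functions on $I$ by zero to $\R$.
Let $\Kc$ be the Fourier multiplier on $\R$ with symbol $\Kc(\eta)=(1+k^2+\eta^2)^{1/2}$, and define
\[
\|f\|_\flat=\|\Kc^{-3/4}f\|_{L^2(\R)},
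\qquad
\|\varphi\|_\sharp^2=\int_0^H\|\kappa^{3/4}\varphi(\cdot,z)\|^2\dd z\le C\,a(\varphi).
\]
The last inequality uses $\kappa\ge\pi/L$.
The bound $\|\Kc^th\|\le C\|\kappa^th\|$ holds for $t=0$ and $t=1$, and hence for $t=3/4$ by interpolation.
Sobolev embedding and duality then give
\begin{equation}\label{eq:interp}
\|h\|_{C^{1/4}(\R)}\le C\|\kappa^{3/4}h\|,
\qquad
\|\kappa^{-3/4}f\|\le C\|f\|_\flat .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:governor}]
Let $\psi$ solve Equation~\eqref{eq:mode} with $\Imc c>0$, and set $\zeta=\Lambda\psi(\cdot,0)/(sy-c)$.

We first eliminate the interior.
Let $b(\psi,\varphi)=\int_\Omega\rho Q\psi\bar\varphi/(U-c)$.
For large $s$ and each $z$, we change variables from $y$ to $y+V/s$.
The integral in $y$ becomes $s^{-1}$ times the Cauchy integral of a H\"older continuous function on $\R$ with bounded support, and such an integral is bounded by the H\"older norm uniformly in $c$.
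By Equation~\eqref{eq:interp},
\[
|b(\psi,\varphi)|\le Cs^{-1}\|\psi\|_\sharp\|\varphi\|_\sharp .
\]
We regard functions on $I$ as sources on the ground.
Lemma~\ref{lem:green} and Equation~\eqref{eq:interp} give $\|Pf\|_\sharp\le C\|f\|_\flat$.
Equation~\eqref{eq:mode} states that $\psi=-P\zeta+\psi_1$ with $a(\psi_1,\varphi)=b(\psi,\varphi)$.
Taking $\varphi=\psi_1$, we obtain $\|\psi_1\|_\sharp\le Cs^{-1}\|\psi\|_\sharp$.
Hence, for large $s$,
\begin{equation}\label{eq:psizeta}
\|\psi\|_\sharp\le C\|\zeta\|_\flat .
\end{equation}

Next we show that every $f\in L^2$ supported in $\operatorname{supp}\Lambda$ satisfies
\begin{equation}\label{eq:ground}
\langle\psi(\cdot,0),f\rangle=-\langle\Kc^{-1}\zeta,f\rangle+O\bigl(\|\zeta\|_\flat\|f\|_\flat\bigr).
\end{equation}
The contribution of $\psi_1$ is $\rho(0)^{-1}a(\psi_1,Pf)=\rho(0)^{-1}b(\psi,Pf)$, which has the size of the error term.
By Lemma~\ref{lem:green}, the trace of $P\zeta$ differs from $(1+\kappa^2)^{-1/2}\zeta$ by a multiplier of size $O(\kappa^{-2})$, and Equation~\eqref{eq:interp} controls this difference.
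By the method of images, the kernel of $(1+\kappa^2)^{-1/2}-\Kc^{-1}$ is the sum of the terms $\pm\pi^{-1}K_0\bigl(\sqrt{1+k^2}\,|y\mp y'-2lL|\bigr)$, $l\in\Z$, other than the direct term.
Near $\operatorname{supp}\Lambda\times\operatorname{supp}\Lambda$, this sum is smooth, and each of its derivatives is $O(e^{-k/C})$.
Its contribution is at most $Ce^{-k/C}\|\zeta\|_{H^{-1}}\|f\|_{H^{-1}}\le C\|\zeta\|_\flat\|f\|_\flat$.
This proves Equation~\eqref{eq:ground}.

Finally, let $m$ be the Fourier multiplier with the positive, uniformly bounded symbol
\[
m(\eta)=\int_{-\infty}^\eta\Kc(\eta')^{-3/2}\dd\eta' .
\]
Multiplication by $y$ becomes $\im\partial_\eta$ under the Fourier transform, so integration by parts gives
\begin{equation}\label{eq:ghost}
\Imc\langle(sy-c)\zeta,m\zeta\rangle
=-\frac s2\|\zeta\|_\flat^2-\Imc c\,\langle\zeta,m\zeta\rangle
\le-\frac s2\|\zeta\|_\flat^2 .
\end{equation}
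The left side equals $\Imc\langle\psi(\cdot,0),f\rangle$ with $f=\Lambda m\zeta$.
Since $\Kc(\eta)\le(1+|\eta-\eta'|)\Kc(\eta')$ and $\widehat\Lambda$ decays rapidly, $\|f\|_\flat\le C\|\zeta\|_\flat$.
Moreover,
\[
2\im\Imc\langle\Kc^{-1}\zeta,f\rangle=\bigl\langle(m\Lambda\Kc^{-1}-\Kc^{-1}\Lambda m)\zeta,\zeta\bigr\rangle .
\]
Up to a constant factor, the operator on the right has the Fourier kernel
\[
\widehat\Lambda(\eta-\eta')\,\frac{(m\Kc)(\eta)-(m\Kc)(\eta')}{\Kc(\eta)\Kc(\eta')} .
\]
The function $m\Kc$ is Lipschitz uniformly in $k$, so Young's inequality bounds this term by $C\|\Kc^{-1}\zeta\|^2\le C\|\zeta\|_\flat^2$.
Equations~\eqref{eq:ground} and \eqref{eq:ghost} now give $s\|\zeta\|_\flat^2\le C\|\zeta\|_\flat^2$.
For large $s$ we conclude that $\zeta=0$, and then $\psi=0$ by Equation~\eqref{eq:psizeta}.
\end{proof}

\appendix
\section{Nonlinear instability in the periodic case}\label{app}

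In this appendix, we prove Corollary~\ref{cor:nonlinear} by the method of \cite{Grenier}.
Write Equation~\eqref{eq:QG} as $w_t=\mathbb Lw+\mathcal N(w,w)$, where the first argument of $\mathcal N$ supplies the stream function.
Both terms have zero horizontal mean.
The Neumann problem for $\psi$ gives $\|\psi\|_{H^{j+3/2}}\le C\|w\|_{X^j}$, so the velocity is of class $H^j$ both in the interior and on the boundary.
The velocity is also horizontal and divergence-free.
The usual energy estimates for transport equations therefore give, for $j\ge3$, a unique local solution that stays smooth as long as its $X^j$ norm is bounded.
They also show that if $w^{\mathrm a}$ solves the equation with residual $\mathcal R$, then $d=w-w^{\mathrm a}$ satisfies
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\|d\|_{X^j}\le C_j\bigl(1+\|w^{\mathrm a}\|_{X^{j+1}}+\|d\|_{X^j}\bigr)\|d\|_{X^j}+\|\mathcal R\|_{X^j}.
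\end{equation}

Let $\gamma_*$ be the supremum of the growth rates of unstable modes whose wavenumbers fit the period in $x$.
It is positive by Theorem~\ref{thm:main}.
It is finite because $\mathbb L$ is the sum of a skew-adjoint and a bounded operator on $X^0$.

On the zonal harmonic $k=0$, the operator $\mathbb L$ vanishes.
On a fixed harmonic $k\ne0$ of any space $X^l$, it is the sum of $-\im kU$, whose group grows polynomially, and a compact operator.
We use two standard facts \cite[\S IV.2]{EN}.
A compact perturbation does not change the essential growth bound of a semigroup, and a growth bound that exceeds the essential one is the real part of an eigenvalue.
Eigenvalues of $\mathbb L$ with positive real part come from unstable normal modes.
Hence, on each harmonic and for each $\gamma'>\gamma_*$, we have $\|e^{t\mathbb L}\|\le C_{k,l,\gamma'}e^{\gamma't}$.

Choose a mode with growth rate $\gamma>\gamma_*/2$.
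It is smooth by elliptic regularity.
Let $w_1$ be its real part, normalized by $\|w_1(0)\|_{X^j}=1$, and define $w_i$ for $i\ge2$ by
\[
\partial_tw_i=\mathbb Lw_i+\sum_{l=1}^{i-1}\mathcal N(w_l,w_{i-l}),
\qquad w_i(0)=0 .
\]
Each $w_i$ contains finitely many harmonics.
Taking $\gamma'<2\gamma$ and using Duhamel's formula, we find by induction that $w_i=O(e^{i\gamma t})$ in every $X^l$.

Fix $M$ with $(M+1)\gamma>3C_j$, and set $w^{\mathrm a}=\sum_{i=1}^M\varepsilon^iw_i$ and $h=\varepsilon e^{\gamma t}$.
Let $w$ be the solution with $w(0)=\varepsilon w_1(0)$.
As long as $h$ is smaller than a fixed constant, $\|w^{\mathrm a}\|_{X^{j+1}}\le1$ and $\|\mathcal R\|_{X^j}\le Ch^{M+1}$.
Equation~\eqref{eq:energy} and a continuity argument show that $w$ exists on this time interval and that $\|d\|_{X^j}\le Ch^{M+1}$.
Thus $\|w-\varepsilon w_1\|_{X^j}\le Ch^2$.
The northward velocity of $\varepsilon w_1$ has $L^2$ norm $b_1h$ with a constant $b_1>0$, so $\|\psi_x\|_{L^2}\ge b_1h-Ch^2$.
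We take for $t_\varepsilon$ the time at which $h$ reaches a sufficiently small constant independent of $\varepsilon$. \qed

\end{document}
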